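\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Infinitely Many Collisions of Two Hard Discs\\ inside a Smooth Convex Vessel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic question about a gas of hard balls, going back to Sinai, is whether infinitely many elastic collisions can occur in finite time. They cannot occur in free space or in a convex polyhedral box. Nor can they occur for a single ball in a smooth vessel whose wall has positive curvature. What happens when such a vessel contains several balls?

We first study billiards in convex bodies with positively curved walls and corners. We show that reflections cannot accumulate if no dihedral angle is obtuse, and that they can accumulate at an edge with any obtuse angle. Our main result is that two identical hard discs can collide with each other infinitely often in finite time inside a $C^\infty$ vessel arbitrarily close to a round one. All the collisions are simple and elastic, and there are no external forces. Examples follow for any number $n\ge2$ of balls in any dimension $d\ge2$.
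\end{abstract}

\tableofcontents

\section{Introduction and Main Results}

A gas of hard balls consists of $n$ balls of equal mass and radius in a vessel $Q\subset\mathbb R^d$. The balls move uniformly between collisions. Two colliding balls exchange the components of their velocities along the line of centres, and a ball that meets the wall is reflected by the mirror law. The gas is a billiard in its configuration space, which is a domain with corners. We call a collision, or a billiard reflection, \emph{simple} if only one contact occurs at that moment and the relative normal velocity is nonzero. Throughout the paper we consider only trajectories whose collisions are all simple. Such a trajectory can be continued uniquely unless its collision times accumulate.

Sinai asked whether a finite system of hard balls can have infinitely many collisions, and he bounded the number of reflections in a polyhedral angle \cite{Sin}. Vaserstein \cite{Vas} and Galperin \cite{Gal} proved finiteness for balls in free space. Collisions also cannot accumulate in a convex polyhedral box, where the gas is a semi-dispersing billiard. Burago, Ferleger and Kononenko \cite{BFK} obtained uniform bounds for non-degenerate semi-dispersing billiards, and Barinov and Ivanov \cite{BI} recently studied local finiteness for Minkowski norms. All these results need walls that are flat or curve away from the particle.

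For a wall that curves towards the particle the reason for finiteness is different. Halpern \cite{Hal} in the plane, and Gruber \cite{Gru} in every dimension, proved that reflections cannot accumulate inside a convex $C^3$ hypersurface of positive curvature. Halpern also showed that $C^2$ smoothness is not enough. The curvature assumption is needed too: Taylor \cite{Tay} constructed a smooth table in which reflections accumulate at a point of infinite-order tangency (see also \cite{MS}).

Several balls in a curved vessel give a billiard with walls of both kinds, and these walls meet at corners. Neither group of theorems applies, and to our knowledge the finiteness question has remained open in this case. We answer it below.

We begin with the effect of corners on the theorem of Halpern and Gruber. By an \emph{ovaloid} we mean a compact convex body whose boundary has positive definite second fundamental form.

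\begin{theorem}\label{th:acute}
Let $\Omega\subset\mathbb R^d$ be an intersection of finitely many $C^3$ ovaloids, with nonempty interior. Suppose that all dihedral angles of $\Omega$ are at most $\pi/2$. Then every billiard trajectory in $\Omega$ has finitely many reflections in any bounded time interval.
\end{theorem}

The assumption means that wherever two walls meet on $\partial\Omega$, their inward normals have non-positive inner product. The value $\pi/2$ is sharp.

\begin{theorem}\label{th:obtuse}
Let $\pi/2<\alpha<\pi$. There are two $C^\infty$ ovaloids in $\mathbb R^3$ whose intersection contains a billiard trajectory with infinitely many reflections in finite time. One of them is a ball, and the dihedral angle can be taken arbitrarily close to $\alpha$ along the whole edge.
\end{theorem}

In Theorem \ref{th:obtuse} we are free to fit one wall to a trajectory chosen in advance. A gas leaves less freedom, since the balls are exactly round and only the vessel can be varied. The following theorem is the main result of the paper.

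\begin{theorem}\label{th:main}
There are $C^\infty$ ovaloids $Q\subset\mathbb R^2$, arbitrarily $C^\infty$-close to the disc of radius $3/2$, with the following property. Two hard discs of equal mass and radius $1/2$ have a motion in $Q$, defined on a bounded time interval $[0,t_*)$, in which all collisions are simple and the discs collide with each other infinitely many times.
\end{theorem}

\begin{corollary}\label{cor:all}
Let $n\ge2$ and $d\ge2$. Every convex body in $\mathbb R^d$ is a Hausdorff limit of $C^\infty$ ovaloids in which $n$ identical hard balls of a suitable radius can undergo infinitely many simple ball-to-ball collisions in finite time.
\end{corollary}

\begin{remark}
In both examples one contact force vanishes to infinite order at the accumulation point. This mechanism is known from Taylor's table and from Schatzman's example \cite{Sch} of a particle driven against a wall by a smooth time-dependent force. Here it occurs with no external force and with no zero of the curvature of the vessel or of the table.
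\end{remark}

\begin{remark}
Ballard \cite{Bal} proved that for real-analytic walls with independent normals, and an impact law that does not increase the energy, the motion from a given state is unique and is analytic for a short time. Applied to the reversed motion, this shows that $C^\infty$ cannot be replaced by real-analytic in Theorems \ref{th:obtuse} and \ref{th:main}. Our proofs do not use this fact.
\end{remark}

Sections 2 and 3 contain the proofs of Theorems \ref{th:acute} and \ref{th:obtuse}. Theorem \ref{th:main} and Corollary \ref{cor:all} are proved in Section 4.

\section{Finiteness for Non-Obtuse Corners}

Halpern's argument rests on the fact that a small reflection angle changes too slowly to reach zero in finite time. Near a corner we replace the angle by the energy of the motion transversal to the corner. Energies of this kind are standard for gliding rays and in impact mechanics; see \cite{MS}, \cite{Bal}.

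\subsection{The transversal energy}

Let $f_1,\dots,f_m$ be $C^3$ functions that vanish at a point $p$ and have independent gradients there. We consider a billiard contained in $\{f_1\ge0,\dots,f_m\ge0\}$. For $x$ near $p$ and a velocity $v$, let $w$ be the component of $v$ orthogonal to all $\nabla f_i(x)$. Put
$$
G_{ij}=\langle\nabla f_i,\nabla f_j\rangle,\qquad u_i=\langle\nabla f_i,v\rangle,\qquad
a_i=-\operatorname{Hess}f_i(w,w),\qquad \lambda=G^{-1}a .
$$
These are $C^1$ functions of $(x,v)$. A particle that slides along the intersection of the walls has acceleration $\sum\lambda_i\nabla f_i$, so the $\lambda_i$ are the contact forces.

\begin{lemma}\label{lem:energy}
Let $e$ be a unit vector tangent to all $m$ walls at $p$, and suppose that $\lambda_i(p,e)>0$ for all $i$. Then no trajectory that reflects only in these walls satisfies $(x(t),v(t))\to(p,e)$ as $t\to t_*<\infty$.
\end{lemma}
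\textbf{Proof.} Define
$$
E=\tfrac12\langle G^{-1}u,u\rangle+\sum_i\lambda_if_i .
$$
Inside the table and near $(p,e)$, this function is comparable to $|u|^2+\sum f_i$. A reflection preserves $x$, $w$ and $|v|$. It therefore preserves $\lambda$ and $\langle G^{-1}u,u\rangle=|v|^2-|w|^2$, and hence $E$.

Between reflections we have $\dot f_i=u_i$ and $\dot u_i=\operatorname{Hess}f_i(v,v)=-a_i+O(|u|)$. The derivatives of $G^{-1}$ and $\lambda$ are bounded. Thus
$$
\dot E=-\langle G^{-1}u,a\rangle+\langle\lambda,u\rangle+O\Big(|u|^2+\sum f_i\Big)=O(E),
$$
because the first two terms cancel. For $t_0$ close to $t_*$ we get $E(t)\ge E(t_0)\exp(-C(t-t_0))$. Between reflections the particle is off the walls, so $E(t_0)>0$. On the other hand, convergence to $(p,e)$ would give $E\to0$. This proves Lemma \ref{lem:energy}.

\subsection{Contact forces at a non-obtuse corner}

We need a standard property of Gram matrices.

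\begin{lemma}\label{lem:gram}
Suppose that vectors $n_1,\dots,n_m$ have positive inner products with some fixed vector, and that $\langle n_i,n_j\rangle\le0$ for $i\ne j$. Then their Gram matrix $G$ is invertible. If all entries of $G\lambda$ are positive, then so are all entries of $\lambda$.
\end{lemma}
\textbf{Proof.} Let $G\lambda\ge0$ entrywise, and split $\lambda=\lambda^+-\lambda^-$ into its positive and negative parts. Then
$$
0\le\langle\lambda^-,G\lambda\rangle\le-\Big|\sum\lambda_i^-n_i\Big|^2 .
$$
Hence $\sum\lambda_i^-n_i=0$, and pairing with the fixed vector gives $\lambda^-=0$. Applying this to $\pm\lambda$ shows that $G$ has no kernel. Finally, $\lambda\ge0$ implies $G_{ii}\lambda_i\ge(G\lambda)_i$, which gives the last statement. This proves Lemma \ref{lem:gram}.

\medskip

We now prove Theorem \ref{th:acute}. Suppose that the reflection times of a unit-speed trajectory increase to $t_*<\infty$. Then $x(t)$ tends to a point $p$. Let $f_1,\dots,f_m$ be defining functions, positive inside, of the walls that are hit infinitely often. All these walls contain $p$. After discarding an initial part of the trajectory, we may assume that no other wall is hit.

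Choose an interior point $o$ of $\Omega$. By convexity $\langle\nabla f_i(p),o-p\rangle>0$. Hence near $p$ each reflection increases $\langle v,o-p\rangle$ by at least a fixed multiple of the length of the velocity jump. The jumps are therefore summable, and $v(t)$ tends to a unit vector $e$. Since the jumps tend to zero, $e$ is tangent to each of the $m$ walls.

By Lemma \ref{lem:gram} the gradients $\nabla f_i(p)$ are independent. Positive curvature gives $a_i(p,e)>0$, so the same lemma gives $\lambda_i(p,e)>0$. This contradicts Lemma \ref{lem:energy}, and Theorem \ref{th:acute} follows.

\section{Accumulation at an Obtuse Edge}

Put $\theta=\pi-\alpha$. Let $B_1$ be the unit ball, and let $B_2$ be the ball with centre $(0,0,\tan\theta)$ and radius $1/\cos\theta$. The edge of $B_1\cap B_2$ is the equator of $B_1$, and its dihedral angle is $\alpha$. Since the edge is a geodesic of $\partial B_1$, the second wall exerts no force on a particle sliding along it. We construct a trajectory near the edge and then adjust $\partial B_2$ to it.

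\subsection{The trajectory}

Near the equator we use the longitude $\varphi$, the latitude $\psi$ and the depth $z=1-|x|$, with unit coordinate vectors $e_\varphi,e_\psi,e_z$. In this section $k$ is large and constants may depend on $\theta$. Set
$$
\eps_k=\cos^{2k}\theta,\qquad j_k=\eps_{k-1}+\eps_k,\qquad \varphi_k=-\frac1k,\qquad
\ell_k(\varphi)=\tan\theta\sum_{i>k}j_i\sin(\varphi_i-\varphi).
$$
The equation $\tan\psi=\ell_k(\varphi)$ defines a plane $\Pi_k$ through the origin. The function $\ell_k$ and its derivatives are $O(\eps_k)$, and
\begin{equation}\label{eq:ell}
\ell_k(\varphi_k)=\ell_{k-1}(\varphi_k),\qquad \ell_k'(\varphi_k)-\ell_{k-1}'(\varphi_k)=j_k\tan\theta .
\end{equation}
Let $P_k$ be the point of $\Pi_{k-1}\cap\Pi_k$ with longitude $\varphi_k$ and depth $\eps_k^3$.

\begin{lemma}\label{lem:arc}
There is a unit-speed billiard trajectory $\gamma_k$ of $B_1$ that lies in $\Pi_k$ and runs from $P_k$ to $P_{k+1}$, with $\varphi$ increasing from $\varphi_k$ to $\varphi_{k+1}$, such that:
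\begin{itemize}
\item[1)] along $\gamma_k$ we have $z=O(\eps_k^2)$, $\dot z=O(\eps_k)$, $\dot\varphi=1+O(\eps_k^2)$ and $\dot\psi=\ell_k'(\varphi)+O(\eps_k^3)$;
\item[2)] $\dot z=\eps_k+O(k^2\eps_k^2)$ at $P_k$, and $\dot z=-\eps_k+O(k^2\eps_k^2)$ at $P_{k+1}$;
\item[3)] within time $\eps_k$ of either endpoint, $z$ is at least its value at that endpoint.
\end{itemize}
\end{lemma}
\textbf{Proof.} A chord that makes angle $a$ with the unit circle subtends the central angle $2a$. The central angle from an end of the chord to its nearest point of depth $h$ is
$$
\omega(a,h)=a-\arccos\frac{\cos a}{1-h}.
$$
For $\eps_k/2\le a\le2\eps_k$ and $0\le h\le\eps_k^3$ this is $O(\eps_k^2)$. The central angle $\Delta$ between $P_k$ and $P_{k+1}$ is of order $k^{-2}$. Put $N=\lfloor\Delta/(2\eps_k)\rfloor$. By the intermediate value theorem, the equation
$$
2Na-\omega(a,\eps_k^3)-\omega(a,\eps_{k+1}^3)=\Delta
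$$
has a solution in $[\eps_k/2,2\eps_k]$. The equation itself then gives $a=\eps_k+O(k^2\eps_k^2)$.

Thus there are $N$ consecutive chords with angle $a$ in $\Pi_k$ such that $P_k$ lies near the beginning of the first and $P_{k+1}$ lies near the end of the last. Let $\gamma_k$ be the part between these two points. Along it $\dot z^2=1-\cos^2a/(1-z)^2$, which gives 2) and the bounds on $z$ and $\dot z$. The rest of 1) follows from the equation of $\Pi_k$ and the unit speed. Part 3) holds because $z$ is concave on each chord and returns to its endpoint value after time $(2+o(1))\eps_k$. This proves Lemma \ref{lem:arc}.

\medskip

Let $v_k^-$ and $v_k^+$ be the velocities of $\gamma_{k-1}$ and $\gamma_k$ at $P_k$. By (\ref{eq:ell}) and Lemma \ref{lem:arc},
\begin{equation}\label{eq:jump}
v_k^+-v_k^-=\frac{j_k}{\cos\theta}\,(e_\psi\sin\theta+e_z\cos\theta)+O(k^2\eps_k^2).
\end{equation}
Denote by $m_k$ the unit vector in the direction of this jump.

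\subsection{The second wall}

Let $\rho$ be the signed distance to $\partial B_2$, positive inside. It does not depend on $\varphi$. On the equator it vanishes and has gradient $e_\psi\sin\theta+e_z\cos\theta$. Hence $\rho(P_k)=O(\eps_k)$, and (\ref{eq:jump}) gives $m_k-\nabla\rho(P_k)=O(k^2\eps_k)$. So there is an affine function $L_k$ of $(\varphi,\psi,z)$, with coefficients $O(k^2\eps_k)$, such that $H_k=\rho+L_k$ satisfies
$$
H_k(P_k)=0,\qquad\nabla H_k(P_k)=m_k .
$$

\begin{lemma}\label{lem:positive}
For large $k$ we have $H_k>0$ on $(\gamma_{k-1}\cup\gamma_k)\setminus\{P_k\}$.
\end{lemma}
\textbf{Proof.} Measure time from $P_k$. By part 1) of Lemma \ref{lem:arc}, the derivative of $H_k-z\cos\theta$ is constant up to $o(\eps_k)$ on each of the two arcs. We find these constants at $P_k$, where $\dot H_k=\pm\frac12|v_k^+-v_k^-|$. Up to $o(\eps_k)$ they are
$$
\frac{j_k}{2\cos\theta}-\eps_k\cos\theta\quad\text{on }\gamma_k,\qquad
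-\Big(\frac{j_k}{2\cos\theta}-\eps_{k-1}\cos\theta\Big)\quad\text{on }\gamma_{k-1}.
$$
The expression in parentheses equals $\eps_{k-1}\sin^2\theta/(2\cos\theta)$, and the first constant is larger than this. Therefore, for some $c>0$,
$$
H_k\ge(z-\eps_k^3)\cos\theta+c\,\eps_k|t|
$$
on both arcs. For $0<|t|\le\eps_k$ the right side is positive by part 3) of Lemma \ref{lem:arc}. For $|t|\ge\eps_k$ it is positive because $z\ge0$. This proves Lemma \ref{lem:positive}.

\medskip

Choose smooth functions $\chi_k(\varphi)\ge0$, supported in $(\varphi_{k-1},\varphi_{k+1})$, such that $\chi_k+\chi_{k+1}=1$ on $[\varphi_k,\varphi_{k+1}]$ and $\chi_k^{(r)}=O_r(k^{2r})$. For a large $k_0$ put
$$
H=\rho+\zeta\sum_{k\ge k_0}\chi_kL_k ,
$$
where $\zeta$ is a fixed cutoff function equal to $1$ near the equator and supported close to it. Since $\eps_k$ decays exponentially, the sum is $C^\infty$, and it tends to zero in $C^\infty$ as $k_0\to\infty$. So $B_2'=\{H\ge0\}$ is an ovaloid as close to $B_2$ as we wish.

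The polygonal line $\gamma_{k_0}\cup\gamma_{k_0+1}\cup\cdots$ has finite length. By Lemma \ref{lem:positive} it lies in $B_1\cap B_2'$ and meets $\partial B_2'$ only at the points $P_k$. These points are interior to $B_1$, and at each of them the velocity jump is normal to $\partial B_2'$. Hence the line is a billiard trajectory with infinitely many simple reflections, and Theorem \ref{th:obtuse} follows.

\section{Two Discs inside a Nearly Round Vessel}

We describe the vessel by the curve $\Gamma$ that confines the centres of the discs. Its equation in polar coordinates is $r=1+\beta(\varphi)$, and we refer to it as \emph{the wall $\beta$}. The boundary of $Q$ is the outer parallel curve of $\Gamma$ at distance $1/2$. The centres $x(t)$ and $y(t)$ reflect from $\Gamma$ as billiard particles, and they collide when $|y-x|=1$.

If $\beta=0$, the first disc can rest at the origin while the second slides around it, touching it with no force. Close to this motion, the second disc bounces on the wall as if in a unit gravitational field, and each collision exchanges the radial velocities. We construct the example in reversed time, so that the bounces grow. The constants come from the identities
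$$
5^2+12^2=13^2,\qquad 9^2+12^2=15^2 .
$$
The second disc leaves the wall with normal speed $13\eps$. At height $72\eps^2$, where its normal speed is $5\eps$, it meets the first disc, which approaches the wall with speed $9\eps$. It then returns to the wall with normal speed $15\eps$. We bend the wall so that this event repeats at infinitely many scales.

\subsection{Motion near the wall}

Write $e(\varphi)=(\cos\varphi,\sin\varphi)$ and $e^\perp=e'$. Let $v=\dot y$, let $\varphi(t)$ be the polar angle of $y(t)$, and let $z$ be the signed distance from $y$ to the wall, positive inside. The next two lemmas are local: only the arc of the wall near the trajectory matters. The first is a quantitative form of Lemma \ref{lem:energy} for one wall.

\begin{lemma}\label{lem:glide}
Let $\eta$ be small and $\|\beta\|_{C^3}\le\eta$. Let $y(t)$ be a billiard trajectory with speed $1+O(\eta)$ on a time interval of length at most $1$. Suppose that initially $\dot z^2+2z=a^2$, where $0<a\le\eta$. Then
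$$
\dot z^2+2z=a^2(1+O(\eta))
$$
on the whole interval, and $\ddot z=-1+O(\eta)$ between reflections. In particular, all reflections are transversal, and consecutive reflections are $2a(1+O(\eta))$ apart in time.
\end{lemma}
\textbf{Proof.} Let $\kappa$ be the curvature of the wall at the point nearest to $y$. Then $\kappa=1+O(\eta)$ and $\dot\kappa=O(\eta)$. Between reflections
$$
\ddot z=-\frac{\kappa\,(|v|^2-\dot z^2)}{1-\kappa z}.
$$
The quantity $E=\dot z^2+2\kappa|v|^2z$ is unchanged at reflections, and
$$
\dot E=2\dot z\,(\ddot z+\kappa|v|^2)+2\dot\kappa|v|^2z=O\big((\sqrt E+\eta)E\big).
$$
As long as $E\le4\eta^2$, this gives $E=a^2(1+O(\eta))$. Hence the bound $E\le4\eta^2$ persists on the whole interval, and all the statements follow. This proves Lemma \ref{lem:glide}.

\medskip

We introduce the gap $g$ between the discs and some related quantities:
$$
g=|y-x|-1,\qquad \nu=\frac{y-x}{|y-x|},\qquad c=g+z,\qquad b(t)=\langle x(t),e(t)\rangle .
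$$
The function $c$ measures the room left for the second disc between the first disc and the wall. Unlike $g$, it is almost unaffected by the bounces.

\begin{lemma}\label{lem:room}
Let $\eps\le\eta$ be small, $\|\beta\|_{C^2}\le\eta$ and $\langle v,e^\perp(\varphi)\rangle\ge0$. Suppose that $\beta,\beta',x,\dot x,\dot z$ are $O(\eps)$, and that $z$ and $|v|-1$ are $O(\eps^2)$. Then
\begin{equation}\label{eq:basic}
\dot\varphi=1+O(\eps),\qquad\nu=e(\varphi)+O(\eps),\qquad\langle\nu,\nabla z\rangle=-1+O(\eps).
\end{equation}
If in addition $\varphi(t)=t+O(\eps)$, then
\begin{equation}\label{eq:room}
c(t)=\beta(t)-b(t)+O(\eps^2),\qquad \dot c(t)=\beta'(t)-b'(t)+O(\eta\eps).
\end{equation}
\end{lemma}
\textbf{Proof.} With $e$ and $e^\perp$ evaluated at $\varphi$, we have $|y|=1+\beta(\varphi)+O(\eps^2)$ and
$$
\nabla z=-e+\beta'(\varphi)e^\perp+O(\eps^2),\qquad \nu=e-\langle x,e^\perp\rangle e^\perp+O(\eps^2).
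$$
Since $\langle\nabla z,v\rangle=O(\eps)$, we also have $v=e^\perp+O(\eps)$. This gives (\ref{eq:basic}). Moreover, $c=\beta(\varphi)-\langle x,e\rangle+O(\eps^2)$ and
$$
\dot c=\langle\nu+\nabla z,v\rangle-\langle\nu,\dot x\rangle=\beta'(\varphi)-\langle x,e^\perp\rangle-\langle\dot x,e\rangle+O(\eps^2).
$$
Replacing $\varphi$ by $t$ gives (\ref{eq:room}). This proves Lemma \ref{lem:room}.

\subsection{From one collision to the next}

From now on
$$
\eps_k=(13/15)^k,\qquad\tau_k=1/k,\qquad\delta_k=\tau_{k-1}-\tau_k=\frac1{k(k-1)} .
$$
Collision number $k$ will occur near time $\tau_k$, so the index decreases as time increases.

The data just before this collision consist of a time $T_k$, a uniform motion $x_k(t)$ of the first centre, a position $y$ and velocity $v$ of the second centre, and a real number $s_k$. They determine the functions
\begin{equation}\label{eq:pk}
b_k(t)=\langle x_k(t),e(t)\rangle,\qquad p_k(t)=b_k(t)-9\eps_k(t-\tau_k)+s_k .
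\end{equation}
We call the data a \emph{$k$-state} if the following conditions hold, with $z$ measured from the wall $p_k$:
\begin{itemize}
\item[(a)] $|T_k-\tau_k|\le\eps_k^{1/2}$, $\ |s_k|\le\eps_k^{3/2}$, $\ |\varphi-T_k|\le\eps_k$;
\item[(b)] $|x_k(T_k)|\le\eps_k$, $\ |\dot x_k|\le100\eps_k$, $\ |v|^2+|\dot x_k|^2=1$, $\ \langle v,e^\perp(\varphi)\rangle\ge0$;
\item[(c)] $|y-x_k(T_k)|=1$, $\ 71\eps_k^2\le z\le73\eps_k^2$, $\ 4.9\eps_k\le\dot z\le5.1\eps_k$.
\end{itemize}
For large $k$ the $k$-states form a compact set. It is nonempty: take $T_k=\tau_k$, $x_k\equiv0$, $s_k=72\eps_k^2$, $y=e(\tau_k)$, and a suitable unit vector $v$.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1/3]$ and $1$ on $[2/3,\infty)$. Put $\chi_k(t)=\chi((t-\tau_k)/\delta_k)$. A $k$-state and a $(k-1)$-state together define the wall
\begin{equation}\label{eq:wall}
\beta_k=(1-\chi_k)\,p_k+\chi_k\,p_{k-1}.
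\end{equation}
Start from the $k$-state, perform the collision at time $T_k$, and let the discs move inside the wall $\beta_k$. We say that the $(k-1)$-state \emph{follows} the $k$-state if this motion satisfies
\begin{equation}\label{eq:gap}
g(t)\ge\eps_k\min(t-T_k,\;T_{k-1}-t),\qquad T_k\le t\le T_{k-1},
\end{equation}
and arrives at the $(k-1)$-state at time $T_{k-1}$.

\begin{lemma}\label{lem:step}
For all large $k$, every $k$-state is followed by some $(k-1)$-state. The set of such pairs of states is closed, and for each pair
\begin{equation}\label{eq:smooth}
\|\beta_k\|_{C^r[-1,1]}\le C_r\,k^{2r}\eps_k,\qquad r=0,1,2,\dots
\end{equation}
\end{lemma}
\textbf{Proof.} Write $\eps=\eps_k$, $\eps'=\eps_{k-1}=\frac{15}{13}\eps$, $\delta=\delta_k$ and $I=[T_k,\tau_{k-1}+\delta]$. All estimates are uniform in the $k$-state, and $o(\cdot)$ refers to $k\to\infty$. Every positive power of $\eps$ is smaller than every power of $\delta$ for large $k$.

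\smallskip
1) \emph{The collision.} By (\ref{eq:room}) and (\ref{eq:pk}), $\dot c(T_k-)=-9\eps+o(\eps)$. So the discs approach each other with normal speed
$$
J=-\dot g(T_k-)=\dot z(T_k-)+9\eps+o(\eps),\qquad 13.85\eps\le J\le14.15\eps .
$$
Let $\nu_0=\nu(T_k)$. The collision replaces $v$ by $v+J\nu_0$, and it replaces $x_k$ by
$$
x_{k-1}(t)=x_k(t)-J(t-T_k)\nu_0 .
$$
Thus $|\dot x_{k-1}|\le114.15\eps<100\eps'$, and $|x_{k-1}|\le\eps+O(\eps\delta)<\eps'$ on $I$. By (\ref{eq:basic}), $\dot z(T_k+)=-9\eps+o(\eps)$. Define $a>0$ by $a^2=\dot z(T_k+)^2+2z(T_k)$. By (c), the ratio $a^2/\eps^2$ lies in $[223-o(1),227+o(1)]$. Hence
\begin{equation}\label{eq:a}
a\ge14.9\eps,\qquad 12.93\eps'\le a\le13.07\eps' .
\end{equation}
Further, $b_k(t)-b_{k-1}(t)=J(t-T_k)\langle\nu_0,e(t)\rangle$, and $\langle\nu_0,e(t)\rangle=1+o(1)$ on $I$. Together with (a) and (\ref{eq:pk}) this gives
\begin{equation}\label{eq:open}
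(p_k-b_{k-1})(T_k)=O(\eps^{3/2}),\qquad (p_k-b_{k-1})'=J-9\eps+o(\eps)\quad\text{on }I .
\end{equation}

\smallskip
2) \emph{The wall.} The motion $x_{k-1}$ is now fixed. We treat $s=s_{k-1}$ as a parameter with $|s|\le(\eps')^{3/2}$, and define $p_{k-1}$ and $\beta_k$ by (\ref{eq:pk}) and (\ref{eq:wall}). On $[-1,1]$ the functions $p_k$, $p_{k-1}$ and their derivatives of any fixed order are $O(\eps)$. This gives (\ref{eq:smooth}). By (\ref{eq:pk}) and (\ref{eq:open}), $p_k-p_{k-1}=O(\eps\delta)$ on the support of $\chi_k'$. Therefore
$$
\beta_k=O(\eps),\qquad\beta_k'=O(\eps),\qquad\|\beta_k\|_{C^3}\le\eta:=Ck^4\eps .
$$

Let the second centre move for $t\in I$ as a billiard particle inside $\beta_k$, ignoring the first disc for the moment. Lemma \ref{lem:glide} applies with the number $a$ from step 1, which does not depend on $s$. The velocity stays within $O(\eps)$ of the tangent direction and has jumps $O(\eps)$, so the motion remains counterclockwise. By (\ref{eq:basic}),
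$$
|\varphi(t)-t|\le\eps+O(\eps\delta)<\eps'\quad\text{on }I .
$$
Hence (\ref{eq:room}) holds on $I$ with $\beta=\beta_k$ and $b=b_{k-1}$.

\smallskip
3) \emph{The choice of $s$.} Let $t_0<t_1<\cdots$ be the reflection times after $T_k$, and put
$$
N=\Big\lfloor\frac{\tau_{k-1}-T_k}{2a}\Big\rfloor,\qquad T(s)=t_N+8\eps' .
$$
By Lemma \ref{lem:glide}, $T(s)=\tau_{k-1}+O(\eta)$. The number $N$ is independent of $s$ and all reflections are transversal, so $T(s)$ and $g(T(s))$ are continuous in $s$. By (\ref{eq:room}) and (\ref{eq:pk}),
$$
g(T(s))=(p_{k-1}-b_{k-1})(T(s))+O(\eps^2)=s+O(\eta\eps).
$$
This has opposite signs at $s=\pm(\eps')^{3/2}$. Choose $s$ with $g(T(s))=0$, and set $T_{k-1}=T(s)$.

At time $T_{k-1}$, Lemma \ref{lem:glide} gives
$$
\dot z=a-8\eps'+o(\eps),\qquad z=8a\eps'-32(\eps')^2+o(\eps^2).
$$
By (\ref{eq:a}), condition (c) holds with index $k-1$. Conditions (a) and (b) follow from the estimates above and conservation of energy. So we have reached a $(k-1)$-state.

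\smallskip
4) \emph{No intermediate collisions.} We check (\ref{eq:gap}) on three intervals. Recall that $g=c-z$ and that $g$ vanishes at $T_k$ and $T_{k-1}$.

Let $T_k\le t\le\tau_k+\delta/3$. Here $\beta_k=p_k$, so $\dot c\ge4.8\eps$ by (\ref{eq:room}) and (\ref{eq:open}). Thus
$$
g(t)\ge4.8\eps(t-T_k)-\big(z(t)-z(T_k)\big).
$$
The particle falls to the wall and regains the height $z(T_k)$ after time $2(a-9\eps)+o(\eps)$, which exceeds $11\eps$ by (\ref{eq:a}). Until then the expression in large parentheses is non-positive. At all times it is at most $\frac12\dot z(T_k+)^2+o(\eps^2)\le41\eps^2$. Since $41<3.8\cdot11$, we get $g(t)\ge\eps(t-T_k)$.

Let $\tau_k+2\delta/3\le t\le T_{k-1}$. Here $\beta_k=p_{k-1}$, so $\dot c\le-8\eps'$ and
$$
g(t)\ge8\eps'(T_{k-1}-t)-\big(z(t)-z(T_{k-1})\big).
$$
The expression in large parentheses is non-positive for $T_{k-1}-t\le8\eps'$. At all times it is at most $\frac12(5.1\eps')^2+o(\eps^2)\le14(\eps')^2$. Hence $g(t)\ge\eps(T_{k-1}-t)$.

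On the remaining middle interval, $\beta_k-b_{k-1}$ is a convex combination of $p_k-b_{k-1}$ and $p_{k-1}-b_{k-1}$. By (\ref{eq:open}) and (\ref{eq:pk}), both are at least $1.5\eps\delta$ there. So $g\ge1.5\eps\delta-O(\eps^2)\ge\eps\delta$. This completes the check of (\ref{eq:gap}). In particular, the motion from step 2 is the true motion of the two discs up to time $T_{k-1}$.

\smallskip
5) \emph{Closedness.} For every $k$-state and every admissible $s$, the motion in step 2 has only transversal reflections. So it depends continuously on the $k$-state and on $s$. Its velocity also depends continuously on these data at any time when the particle is off the wall, as it is in a $(k-1)$-state. Inequality (\ref{eq:gap}) is preserved in limits. Hence the relation ``follows'' is closed. This proves Lemma \ref{lem:step}.

\subsection{Construction of the vessel}

Fix a large $k_0$, and consider the compact space of all sequences $(\sigma_k)_{k\ge k_0}$ in which $\sigma_k$ is a $k$-state. For $K>k_0$, let $Z_K$ be the set of sequences such that $\sigma_{k-1}$ follows $\sigma_k$ whenever $k_0<k\le K$. By Lemma \ref{lem:step} the sets $Z_K$ are nonempty and closed. They are nested, so some sequence lies in all of them. We fix such a sequence.

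Define a function $\beta$ on $[-\pi,\pi]$ by
$$
\beta=\beta_k\ \text{ on }[\tau_k,\tau_{k-1}]\ \text{ for }k>k_0,\qquad
\beta=(1-\chi_{k_0})p_{k_0}\ \text{ on }[\tau_{k_0},\tau_{k_0-1}],
$$
and by $\beta=0$ elsewhere. On a neighbourhood of $\tau_k$ of size comparable to $k^{-2}$, both adjacent formulas give $p_k$. By (\ref{eq:smooth}), $\beta$ and all its derivatives tend to zero as $\varphi\to0+$. Hence $\beta$ is a $C^\infty$ function on the circle, and
$$
\|\beta\|_{C^r}\le C_r\sup_{k\ge k_0}k^{2r}\eps_k\longrightarrow0\qquad(k_0\to\infty).
$$
So $\Gamma$ is as close to the unit circle as we wish. Its outer parallel curve bounds a $C^\infty$ ovaloid $Q$ close to the disc of radius $3/2$.

For $T_k\le t\le T_{k-1}$, the angle $\varphi(t)$ stays within $O(\eps_k^{1/2})$ of $[\tau_k,\tau_{k-1}]$, and there $\beta=\beta_k$. The pieces of motion therefore join into one motion of two discs in $Q$, defined for $0<t<T_{k_0}$. By (\ref{eq:gap}), the discs touch exactly at the times $T_k$, $k>k_0$, and $T_k\to0$. At these times their relative normal speed is positive and the second disc is off the wall. The reflections of the second disc are transversal, and the first disc never reaches the wall. Thus all collisions are simple.

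Finally we reverse time, starting at a moment when there is no contact. The resulting motion has infinitely many collisions between the discs on a bounded time interval. This finishes the proof of Theorem \ref{th:main}.

\medskip

\noindent\textbf{Proof of Corollary \ref{cor:all}.} Write the points of $\mathbb R^d$ as $(x',x'')$ with $x'\in\mathbb R^2$. Let $D$ be the body with radial function $1+\beta(\varphi)\zeta(|x''|^2)$ on the unit sphere, where $\zeta$ is a cutoff function equal to $1$ near $0$ and to $0$ near $1$. For large $k_0$ this is a $C^\infty$ ovaloid. It is symmetric under $x''\mapsto-x''$, so the planar motion just constructed is also a motion of two balls whose centres are confined to $D$. By keeping only its final part, we may assume that all reflections occur as close as we wish to the point $e_1=(1,0,\dots,0)$. The outward normal of $D$ at that point is $e_1$.

Approximate the given convex body by a polytope. Choose coordinates so that one vertex is the origin and $e_1$ lies in the interior of its normal cone. Average the support function of the polytope over small rotations with a smooth weight. The result is the support function of a convex body $C$ close to the given one. It is smooth on the sphere and vanishes near $e_1$.

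For small $r>0$, the Minkowski sum $C+rD$ is therefore a $C^\infty$ ovaloid. It contains $rD$ and has the same boundary as $rD$ near $re_1$. Take its $r/2$-neighbourhood as the vessel, and take balls of radius $r/2$. Let two of them perform the motion above, scaled by $r$. Place the other $n-2$ balls at rest in the interior of $C$, away from the origin and from each other. This proves Corollary \ref{cor:all}.

\end{document}
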